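# Spheres, lax framed algebras and the Calabi–Yau condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sullivan and Voronov proposed that the homology of the space of maps from $S^n$ to a closed oriented manifold is an algebra over the framed little $(n+1)$-discs. We prove this at the level of chains, for every $n\geq 1$, every oriented Poincaré space and every commutative ring spectrum of coefficients. We also prove the cyclic Deligne conjecture in all dimensions: the centre of a Calabi–Yau framed $\mathbb E_n$-algebra is a framed $\mathbb E_{n+1}$-algebra.

The method parallels Penney's treatment of the 2-Segal condition. A *lax* form of the structure is built from a universal example and transported by Kan extension. It is an honest framed algebra exactly when one cap product is invertible.

## 1 Introduction

Chas and Sullivan [CS] showed that the homology of the free loop space of a closed oriented manifold is a Batalin–Vilkovisky algebra. Sullivan and Voronov [CV] proposed a generalisation to all spheres. For a closed oriented $d$-manifold $X$, the shifted homology of $\mathrm{Map}(S^n,X)$ should be an algebra over the framed little discs operad $\mathbb E^{\rm fr}_{n+1}$, with $SO(n+1)$ acting by rotating the sphere.

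On chains, an action of the *unframed* discs is obtained by identifying the chains with the centre of an $\mathbb E_n$-algebra [Hu, GTZ]. This identification singles out a hemisphere and so loses the rotations. The problem of restoring them is left open in [GTZ]; see also [Po]. Its algebraic form is the *higher cyclic Deligne conjecture*, that the centre of a Calabi–Yau framed $\mathbb E_n$-algebra is a framed $\mathbb E_{n+1}$-algebra. We solve both problems.

Our method parallels that of Penney [Pe]. He constructs a lax algebra in cospans of finite simplicial sets, which every simplicial object inherits by Kan extension. The 2-Segal condition enters only at the end, as the invertibility of the lax structure. Duality plays a similar role here. For mapping spaces we follow him in using a universal example, which consists of the cospans of finite spaces
$$\emptyset\longrightarrow D^n\longleftarrow S^{n-1}\longrightarrow D^n\longleftarrow\emptyset ,$$
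together with all their subdivisions by smaller discs. From it every space inherits a *sphere datum* $(B,M,\eta)$. This consists of an associative algebra $B$ in framed $\mathbb E_n$-algebras, an $SO(n+1)$-equivariant module $M$ over $\int_{S^n}B$, and an invariant element $\eta$ of $M$. Acting on $\eta$ gives a *cap product* $B\to M$. We define lax framed algebras geometrically and show the following.

**Theorem 1.** *In a presentably symmetric monoidal $\infty$-category, sphere data are equivalent to lax framed algebras. The $\mathbb E^{\rm fr}_{n+1}$-algebras form the full subcategory of those whose cap product is invertible.*

**Theorem 2.** *Let $X$ be a space, $R$ a commutative ring spectrum and $\eta\in\pi_dR[X]$. Then $\Sigma^{-d}R[\mathrm{Map}(S^n,X)]$, with the rotation action and the unit given by $\eta$, underlies a lax framed algebra. This is an $\mathbb E^{\rm fr}_{n+1}$-algebra if and only if cap product with $\eta$ is an equivalence for the local system $x\mapsto R[\Omega^n_xX]$. In particular, this holds for the fundamental class of any $R$-oriented Poincaré space.*

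**Theorem 3.** *Let $A$ be an $\mathbb E_n^{\rm fr}$-algebra with a left or right Calabi–Yau structure. Then the $\mathbb E_{n+1}$-algebra structure on its centre $Z(A)$ extends to an $\mathbb E_{n+1}^{\rm fr}$-algebra structure.*

Theorem 2 needs no connectivity hypothesis. Theorem 3 needs no commutativity hypothesis.

The closest earlier work is that of Brav and Rozenblyum [BR], who prove the cyclic Deligne conjecture for Calabi–Yau categories. The case $n=1$ of our theorems is essentially theirs. So is the idea of recovering the rotations from the action of cochains on chains together with an invariant generator.

For general $n$, the action of the centre on factorization homology is due to Horel [Ho], and modules placed at a cone point are studied in [AFT, KSW]. Our cospans are Toën's spaces of extensions [To], which underlie the brane actions of [MR, Po]. Bargheer [Ba] constructs framed operations on the homology of sphere spaces. Bianchi's graph field theory [Bi] gives coherent operations on chains of mapping spaces into a Poincaré space. It may well yield another proof of the last sentence of Theorem 2, but it does not concern noncommutative algebras. To our knowledge, Theorems 1–3 have not appeared for $n\geq2$.

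**Outline.** Section 2 defines lax framed algebras and proves Theorem 1. Section 3 constructs the universal example, a symmetric monoidal functor from manifolds to cospans. Section 4 contains the applications: mapping objects inherit sphere data in Section 4.1, Theorem 2 is proved in Section 4.2, and Theorem 3 in Section 4.3.

**Notational conventions.** Fix $n\geq1$ and put $G=SO(n+1)$, $H=SO(n)$ and $D=\mathbb R^n$. Manifolds are smooth and oriented. Embeddings preserve orientations and carry the weak $C^\infty$ topology. Topological operads are identified with their nerves, and $\mathrm{Conf}_k$ denotes ordered configurations.

Throughout, $\mathcal V$ is a presentably symmetric monoidal $\infty$-category and $\mathcal V^{BG}$ is the category of its objects with $G$-action. We write $\mathrm{Alg}(\mathcal V)$ for associative algebras and $\mathcal S$ for spaces. For a space $K$ we put $R[K]=R\otimes\Sigma^\infty_+K$. The colimit and limit of a local system $L$ on $K$ are $C_*(K;L)$ and $C^*(K;L)$.

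## 2 Lax framed algebras in symmetric monoidal $\infty$-categories

We first recall the facts about disc algebras that we need. We then introduce the operad of lax framed algebras and compare its algebras with sphere data.

### 2.1 Review of framed disc algebras

The $k$-ary operations of $\mathbb E_m^{\rm fr}$ are the embeddings of $k$ copies of $\mathbb R^m$ into $\mathbb R^m$. Let $\mathcal N$ be obtained from $\mathbb E_n^{\rm fr}$ by adding a colour $S^n$. The new operations are the embeddings of $k$ copies of $D$ into $S^n$, and the rotations $S^n\to S^n$. We use three standard results.

**(A)** Left Kan extension $\mathrm{Alg}_{\mathbb E_n^{\rm fr}}(\mathcal V)\to\mathrm{Alg}_{\mathcal N}(\mathcal V)$ is symmetric monoidal ([HA] 5.5.3.2). Its value at the new colour is factorization homology, $\int_{S^n}:\mathrm{Alg}_{\mathbb E_n^{\rm fr}}(\mathcal V)\to\mathcal V^{BG}$.

**(B)** Let $\mathbb E_{n+1}^H$ be the operad of $(n+1)$-discs with structure group $H$. Taking products of embeddings induces an equivalence ([HA] 5.4.2.14)
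$$\mathrm{Alg}_{\mathbb E^H_{n+1}}(\mathcal V)\simeq\mathrm{Alg}\big(\mathrm{Alg}_{\mathbb E_n^{\rm fr}}(\mathcal V)\big).$$
We use the same letter for corresponding objects.

**(C)** For such an algebra $B$, the natural map $\int_{S^n}B\to\int_{S^n\times\mathbb R}B$ is an equivalence ([AF] 3.23).

By (A) and (B), $\int_{S^n}B$ is an associative algebra in $\mathcal V^{BG}$.

**Definition 2.1.** A *sphere datum* in $\mathcal V$ consists of an $\mathbb E_{n+1}^H$-algebra $B$, a left $\int_{S^n}B$-module $M$ in $\mathcal V^{BG}$, and a map $\eta:\mathbb 1\to M$ in $\mathcal V^{BG}$. Its *cap product* is the composite
$$B\longrightarrow\int_{S^n}B\xrightarrow{\ -\cdot\eta\ }M,$$
where the first map comes from an embedding $D\to S^n$. All such embeddings are isotopic.

### 2.2 Corepresenting lax framed algebras

Consider the three manifolds
$$a=D\times\mathbb R,\qquad r=S^n\times\mathbb R,\qquad c=\mathbb R^{n+1}.$$
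Identify $r$ with $c\setminus\{0\}$ by $(s,t)\mapsto e^ts$, and orient $S^n$ so that this preserves orientations. The following embeddings, and no others, are called *admissible*. Here $h'>0$ and $\gamma\in G$.

* From $a$ to $a$ or $r$: embeddings of the form $(x,t)\mapsto(g(x,t),h(t))$.
* From $r$ to $r$: the maps $(s,t)\mapsto(\gamma s,h(t))$.
* From $c$ to $c$: the maps $x\mapsto\lambda(|x|)\,\gamma x/|x|$, with $\lambda$ smooth and odd and $\lambda'>0$.
* From $a$ or $r$ to $c$: admissible embeddings into $r\subset c$.

These are closed under composition. Let $Q$ be the topological operad with colours $a,r,c$ whose operations are tuples of admissible embeddings with disjoint images. An operation has at most one input $c$, and if it has one then its output is $c$.

Let $\mu=(\mu_1,\mu_2)\in Q(r,c;c)$ be given by $\gamma=1$, $h(t)=e^t$ and $\lambda=\tanh$. Thus $\mu_1$ has image $\{|x|>1\}$ and $\mu_2$ has image $\{|x|<1\}$.

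**Lemma 2.2.**

1. *For $y\in\{a,r\}$, the space $Q(a^k;y)$ is weakly equivalent to the principal $H^k$-bundle over $\mathrm{Conf}_k(y)$ of frames tangent to the levels of $t$.*
2. *We have $Q(c;c)\simeq G$, and precomposition with any element of $Q(a;c)$ is a weak equivalence $Q(c;c)\to Q(a;c)$.*
3. *For every list $Y$ of colours $a$ and $r$, composition with $\mu$ gives weak equivalences*
$$Q(Y;r)\to Q(Y;c),\qquad Q(Y;r)\times Q(c;c)\to Q(Y,c;c).$$

*Proof.* For (1), shrink the discs in a compact family and deform each embedding to its derivative at the origin, using the exponential map of the product metric. This is the usual argument ([HA] 5.4.1.8). It stays within admissible embeddings, because scaling and this exponential map preserve levels. The possible derivatives are block triangular, and they deformation retract onto the oriented orthonormal frames of a level.

For (2), the functions $\lambda$ form a convex set. By (1), $Q(a;c)=Q(a;r)$ is equivalent to the frame bundle of $S^n$, on which $G$ acts simply transitively.

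The first map in (3) is an equivalence because $\mu_1$ is admissibly isotopic to the inclusion $r\subset c$. The second is a homeomorphism onto the subspace $W$ where $Y$ lands in $\{|x|>1\}$ and $c$ lands in $\{|x|<1\}$. Consider a compact family of pairs $(u,v)\in Q(Y,c;c)$. Precompose $v$ with an admissible isotopy from the identity to $\mu_2$. The images of the $v$ are now balls whose radii are bounded above and bounded away from zero. Next dilate $u$ by a large factor, and finally contract $v$ by a small one. This homotopy preserves disjointness, maps $W$ into itself, and ends in $W$. ∎

Let $P$, $Q^\circ$ and $Q_a$ be the full suboperads of $Q$ on $\{a,c\}$, $\{a,r\}$ and $\{a\}$. By Lemma 2.2(1), $Q_a$ is a model for $\mathbb E^H_{n+1}$. Since $a$ and $c$ are both $\mathbb R^{n+1}$, forgetting admissibility gives a map of operads $P\to\mathbb E_{n+1}^{\rm fr}$.

**Definition 2.3.** A *lax framed algebra* is a $P$-algebra $F$. Its underlying object with $G$-action is $F(c)$. It is *strict* if $F(a)\to F(c)$ is an equivalence for one, and hence every, element of $Q(a;c)$.

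Informally, $F(c)$ carries all rotations, but the operations accept at most one input from it. The other inputs come from $F(a)$, which carries only the rotations fixing a direction.

**Proposition 2.4.** *Restriction along $P\to\mathbb E_{n+1}^{\rm fr}$ identifies $\mathbb E^{\rm fr}_{n+1}$-algebras in $\mathcal V$ with the full subcategory of strict lax framed algebras.*

The proof is a computation with configuration spaces, which we postpone to Section 2.4.

### 2.3 Lax framed algebras via equivariant modules

Consider the operations of $Q$ on the colours $r$ and $c$ in which every $\gamma$ is $1$. They are configurations of intervals in a line or half-line, so their spaces have contractible components. They make $r$ an associative algebra, with the outer factor written on the left, and they make $c$ a left $r$-module with a distinguished element. All these operations commute with rotations. We therefore have a functor
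$$\Phi:\mathrm{Alg}_Q(\mathcal V)\longrightarrow\mathcal X,$$
where $\mathcal X$ is the $\infty$-category of triples $(F,M,\eta)$ consisting of a $Q^\circ$-algebra $F$, a left $F(r)$-module $M$ in $\mathcal V^{BG}$, and a map $\eta:\mathbb 1\to M$ in $\mathcal V^{BG}$.

**Lemma 2.5.** *The functor $\Phi$ is an equivalence.*

*Proof.* Both sides have forgetful functors to $\mathrm{Alg}_{Q^\circ}(\mathcal V)\times\mathcal V^{BG}$, and $\Phi$ commutes with them. These functors are conservative and preserve sifted colimits. By [HA] 4.7.3.16, it suffices to show that they have left adjoints and that the comparison map between the left adjoints is an equivalence.

For $\mathcal X$, the left adjoint sends $(F,Z)$ to $F$ with the module $F(r)\otimes(\mathbb 1\sqcup Z)$, pointed by the first summand.

For $\mathrm{Alg}_Q(\mathcal V)$, let $O$ be the disjoint union of $Q^\circ$ and the operad with the single colour $c$ and only the unary operations $Q(c;c)$. The forgetful functor is restriction along $O\to Q$, so its left adjoint is operadic left Kan extension ([HA] 3.1.3.5). The value of this extension at a colour $y$ is a colimit over the category of $Q$-operations with output $y$, with morphisms given by operations of $O$.

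For $y=a$ or $r$ the identity is terminal in this category, so $F$ is unchanged. For $y=c$ the category is the disjoint union of two parts, according to whether $c$ occurs as an input. By Lemma 2.2(3), these parts have terminal objects $\mu_1$ and $\mu$. The colimit is thus $F(r)\sqcup(F(r)\otimes Z)$. Its first summand is included by acting on the distinguished element, and its second by acting on $Z$. This is the comparison map, which is therefore an equivalence. ∎

**Theorem 2.6.** *Lax framed algebras in $\mathcal V$ are equivalent to sphere data. The algebra $F$ corresponding to $(B,M,\eta)$ has $F|_{Q_a}=B$ and $F(c)=M$. Its unit in $F(c)$ is $\eta$, and $F(a)\to F(c)$ is the cap product.*

*Proof.* Left Kan extension along the full inclusion $P\subset Q$ is fully faithful. No operation into $r$ has $c$ as an input. Hence the image consists of the $Q$-algebras whose restriction to $Q^\circ$ is Kan extended from $Q_a$. By Lemma 2.5, a $P$-algebra is thus the same as a $Q_a$-algebra $B$ together with a pointed equivariant module over $F^\circ(r)$, where $F^\circ$ is the Kan extension of $B$ to $Q^\circ$.

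It remains to identify $F^\circ(r)$ with $\int_{S^n}B$ as an algebra in $\mathcal V^{BG}$. Products of embeddings define a bifunctor of operads $\mathcal N\times\mathbb E_1\to Q^\circ$, sending $D$ to $a$ and $S^n$ to $r$. Restricting $F^\circ$ along it gives an associative algebra in $\mathrm{Alg}_{\mathcal N}(\mathcal V)$ which extends $B$. By (A), the counit of the Kan extension adjunction is a map of equivariant algebras $\int_{S^n}B\to F^\circ(r)$. By Lemma 2.2(1), its target is $\int_{S^n\times\mathbb R}B$, so it is an equivalence by (C).

Finally, take the product of an embedding $D\to S^n$ with $\mathrm{id}_{\mathbb R}$ and follow it by $\mu_1$. This operation $a\to c$ acts by the cap product. ∎

Theorem 2.6 and Proposition 2.4 together give Theorem 1.

### 2.4 Proof of Proposition 2.4

For an operad $O$ and a colour $y$, let $O_k(y)$ be the $\infty$-category of $k$-ary operations with output $y$. Its morphisms are $k$-tuples of unary operations. We use the following criterion of Lurie ([HA] 2.3.3.14, 2.3.3.16, 2.3.3.23).

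> Let $f:P\to O$ be a map of $\infty$-operads, where all unary operations of $O$ are invertible. Suppose that $f$ is a weak homotopy equivalence on underlying $\infty$-categories, and that each $P_k(y)\to O_k(fy)$ is a weak homotopy equivalence. Then $O$-algebras are equivalent to the $P$-algebras which invert all unary operations.

Take $O=\mathbb E_{n+1}^{\rm fr}$, and let $\mathcal P$ be the underlying category of $P$. By Lemma 2.2(2), the full subcategory of $\mathcal P$ on $c$ is reflective and equivalent to $BG$. This verifies the first hypothesis. All endomorphisms of $a$ and of $c$ are invertible, so a $P$-algebra inverts all unary operations exactly when it is strict.

We turn to the second hypothesis. The classifying space of $P_k(y)$ is the homotopy colimit of the presheaf $P(-;y)$ on $\mathcal P^k$. We model it by the fat realisation $\mathbf B$ of the bar construction whose $p$-simplices are the chains
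$$z_0\to\cdots\to z_p\to y$$
together with a point in each of the $k$ entries of $z_0$. Here $z_j\in\mathcal P^k$ and the last arrow is an operation. The added points do not change the homotopy type, since $a$ and $c$ are contractible. Pushing them forward to $y$ defines a map
$$\mathrm{ev}:\mathbf B\to\mathrm{Conf}_k(y).$$
The same construction applies compatibly to $O$. There $\mathrm{ev}$ is a weak equivalence, because $O(k)$ is equivalent to a principal $G^k$-bundle over $\mathrm{Conf}_k(\mathbb R^{n+1})$. So we must show that $\mathrm{ev}$ is a weak equivalence for $P$. For $y=a$ this is Lemma 2.2(1).

Let $y=c$. Say that $z_j$ has *type* $0$ if all its entries are $a$, and *type* $i\geq 1$ if its $i$-th entry is $c$. Along any chain the types read $0,\dots,0,i,\dots,i$, where either block may be empty. Let $\mathbf B^i\subset\mathbf B$ be the open set where the vertices of type $i$ have positive total barycentric weight. Cover $\mathrm{Conf}_k(c)$ by
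$$C^0=\mathrm{Conf}_k(r),\qquad C^i=\{\,|x_i|<|x_j|\text{ for all }j\neq i\,\}\quad(1\leq i\leq k).$$
For $i\geq1$ the sets $\mathbf B^i$ are pairwise disjoint, and so are the sets $C^i$. Admissible images of $a$ avoid the origin, and admissible images of $c$ are round balls about it. Hence $\mathrm{ev}(\mathbf B^i)\subset C^i$ for all $i\geq0$. It now suffices to check three restrictions of $\mathrm{ev}$.

*The map $\mathbf B^0\to C^0$.* The source retracts onto the chains of type $0$, which model the homotopy quotient $Q(a^k;c)_{hH^k}$. Lemma 2.2(1) applies.

*The map $\mathbf B^i\to C^i$ for $i\geq1$.* The source retracts onto the chains of type $i$, which model
$$Q(a^{k-1},c;c)_{h(H^{k-1}\times G)}.$$
By Lemma 2.2, the points $x_j$ with $j\ne i$ identify this space with $\mathrm{Conf}_{k-1}(r)$. Forgetting $x_i$ is also an equivalence $C^i\to\mathrm{Conf}_{k-1}(r)$, since it is a bundle of open balls.

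*The map $\mathbf B^0\cap\mathbf B^i\to C^0\cap C^i$.* The source models the space of morphisms in $P_k(c)$ from an object of type $0$ to an object of type $i$. Its homotopy fibre over an object $u$ of type $i$ is
$$\big(Q(a;c)\times Q(a;a)^{k-1}\big)_{hH^k}\simeq Q(a;c)_{hH}\simeq c\setminus\{0\}.$$
The fibre of $C^0\cap C^i\to\mathrm{Conf}_{k-1}(r)$ is a punctured ball. The map between these fibres is induced by the embedding $u_i:c\to c$, so it is an equivalence. The map between the bases is an equivalence by the previous case.

Thus $\mathrm{ev}$ is a weak equivalence on the members of the covers and on their intersections, and hence is a weak equivalence. ∎

## 3 The cospan of an embedding

An embedding of manifolds has a complement, which is a cospan between their ends. In this section we make this construction coherent and symmetric monoidal. As in [Pe], the twisted arrow category does the bookkeeping.

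### 3.1 The twisted arrow category

Let $\mathrm{Tw}(\mathcal M)\to\mathcal M^{\rm op}\times\mathcal M$ be the left fibration classifying mapping spaces. Its objects are the arrows of $\mathcal M$, and a morphism $f\to f'$ is a factorisation $f'\simeq gfh$. Since $\mathrm{Tw}$ preserves products, it preserves symmetric monoidal structures.

Let $\mathcal S^{\rm fin}$ be the $\infty$-category of finite spaces. We give it and $\mathrm{Cospan}(\mathcal S^{\rm fin})$ the symmetric monoidal structure of disjoint union.

**Lemma 3.1.** *Let $E:\mathrm{Tw}(\mathcal M)\to\mathcal S^{\rm fin}$ be symmetric monoidal. Suppose that for all composable $f:K\to N$ and $g:N\to N'$, the map*
$$E(f)\sqcup_{E(\mathrm{id}_N)}E(g)\longrightarrow E(gf)\tag{3.1}$$
*is an equivalence. Then there is a symmetric monoidal functor $\mathcal M\to\mathrm{Cospan}(\mathcal S^{\rm fin})$ sending $f$ to $E(\mathrm{id}_K)\to E(f)\leftarrow E(\mathrm{id}_N)$.*

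*Proof.* Cospans in a category $\mathcal C$ with pushouts form a complete Segal space. Its $k$-simplices are the functors $\mathrm{Tw}([k])\to\mathcal C$ which are left Kan extended from the intervals of length at most one [Ha]. A $k$-simplex of $\mathcal M$ gives a composite $\mathrm{Tw}([k])\to\mathrm{Tw}(\mathcal M)\to\mathcal S^{\rm fin}$. By (3.1) and induction on the length of an interval, this composite is such a Kan extension.

The construction is natural in $[k]$. It is also natural in the source, the target and $E$, and it commutes with products. Disjoint union preserves pushouts, so the construction applies to commutative monoid objects. ∎

### 3.2 The complement functor

From now on, $\mathcal M$ is the symmetric monoidal $\infty$-category of finite disjoint unions of copies of $D$ and $S^n$, with embeddings as morphisms. Its unit $\emptyset$ is initial, and there is an evident map of operads $\mathcal N\to\mathcal M$. For $f:K\to N$, put
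$$E(f)=\mathrm{fib}_f\big(\mathrm{Emb}(D\sqcup K,N)\to\mathrm{Emb}(K,N)\big)_{hH}.$$

**Lemma 3.2.** *This defines a symmetric monoidal functor $E:\mathrm{Tw}(\mathcal M)\to(\mathcal S,\sqcup)$.*

*Proof.* Let $\mathcal F\subset\mathcal M$ be the symmetric monoidal groupoid of disjoint unions of discs. Let $\mathcal T$ be the pullback of $\mathrm{Tw}(\mathcal M)$ along
$$\mathcal F^{\rm op}\times\mathcal M^{\rm op}\times\mathcal M\to\mathcal M^{\rm op}\times\mathcal M,\qquad(J,K,N)\mapsto(J\sqcup K,N).$$
As the unit is initial, $K\to J\sqcup K$ is a monoidal natural transformation. Restricting along it, and counting the components of $J$, gives a symmetric monoidal functor $\mathcal T\to\mathbb N\times\mathrm{Tw}(\mathcal M)$. This is a map between left fibrations over $\mathcal M^{\rm op}\times\mathcal M$, so it is a left fibration.

Symmetric monoidal left fibrations correspond to lax symmetric monoidal functors to spaces [Ra]. We thus obtain a lax symmetric monoidal functor from $\mathrm{Tw}(\mathcal M)$ to $\mathbb N$-graded spaces under Day convolution. Its weight $0$ part is a point and its weight $1$ part is $E$.

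Discarding the weights above $1$ is a symmetric monoidal localisation. Within it, the objects $(*,Y)$ form a copy of $\mathcal S$. Their unit $(*,\emptyset)$ is initial, and $(*,Y)\otimes(*,Y')=(*,Y\sqcup Y')$. So this is the cocartesian monoidal structure, and $E$ is lax symmetric monoidal.

Finally, $E(\mathrm{id}_\emptyset)=\emptyset$. The map $E(f)\sqcup E(f')\to E(f\sqcup f')$ is an equivalence, because the additional disc lies in exactly one of the two targets. ∎

**Proposition 3.3.** *There is a symmetric monoidal functor $\partial:\mathcal M\to\mathrm{Cospan}(\mathcal S^{\rm fin})$ with $\partial D=S^{n-1}$ and $\partial S^n=\emptyset$. It sends $\emptyset\to N$ to the cospan $\emptyset\to N\leftarrow\partial N$, naturally in $N$. It sends an embedding $D\to S^n$ to $S^{n-1}\to D^n\leftarrow\emptyset$.*

*Proof.* A *core* $K_0\subset K$ is the union of the sphere components and of a closed round ball in each disc component. Restricting embeddings to a core is a weak equivalence. Modulo $H$, an additional disc is equivalent to an additional point. By isotopy extension, the pairs consisting of an embedding of $K_0$ and a point outside its image form a fibre bundle over $\mathrm{Emb}(K_0,N)$. Hence
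$$E(f)\simeq N\setminus f(K_0).$$
This identification is compatible with postcomposition, and with precomposition by embeddings that map cores into cores. It shows that $E(f)$ is finite and gives the stated values.

For $f:K\to N$ and $g:N\to N'$, choose a core $N_0\supset f(K_0)$. The open sets $g(N\setminus f(K_0))$ and $N'\setminus g(N_0)$ cover $N'\setminus gf(K_0)$, and their intersection is $g(N\setminus N_0)$. Thus (3.1) is an equivalence, and Lemma 3.1 applies. ∎

## 4 Mapping spaces and centres define lax framed algebras

We now transport the universal example to mapping objects and identify the cap product with Poincaré duality. We then treat centres, for which factorization homology supplies the Kan extension.

### 4.1 The structure inherited from the universal example

Let $\mathcal C$ have finite limits and let $X\in\mathcal C$. Right Kan extension from the point gives a finite limit preserving functor
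$$(\mathcal S^{\rm fin})^{\rm op}\to\mathcal C,\qquad K\mapsto X^K.$$
It induces a symmetric monoidal functor $\mathrm{Cospan}(\mathcal S^{\rm fin})\to\mathrm{Span}(\mathcal C)$.

Let $\mathrm{Pr}_R$ denote the presentable $R$-linear $\infty$-categories, and fix a symmetric monoidal functor $T:\mathrm{Span}(\mathcal C)\to\mathrm{Pr}_R$. Applying $T$ to the spans
$$*\leftarrow X\to X^{S^{n-1}},\qquad *\leftarrow X^{S^n}\to *$$
and evaluating at $R$, we get objects $L_X\in T(X^{S^{n-1}})$ and $M_X\in\mathrm{Mod}_R^{BG}$.

**Proposition 4.1.** *The algebra $B_X=\mathrm{End}(L_X)$ is an $\mathbb E_{n+1}^H$-algebra, and $M_X$ is an equivariant left $\int_{S^n}B_X$-module. The resulting action of $B_X$ on $M_X$ is obtained by applying to $L_X$ the functor that $T$ assigns to $X^{S^{n-1}}\leftarrow X\to *$.*

*Proof.* The composite $N\mapsto T(X^{\partial N})$ is a symmetric monoidal functor $\mathcal M\to\mathrm{Pr}_R$. The unit of $\mathcal M$ is initial, so this functor lifts to $R$-linear categories with a distinguished object. By Proposition 3.3, the distinguished object is $L_X$ at $D$ and $M_X$ at $S^n$. The rotations act trivially on the underlying category $\mathrm{Mod}_R$ at $S^n$, since $\emptyset$ has no automorphisms in cospans. They act on $M_X$ through their action on $S^n$.

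Taking endomorphisms of the distinguished object is right adjoint to the symmetric monoidal functor $A\mapsto(\mathrm{RMod}_A,A)$ ([HA] 4.8.5.11, 4.8.5.16). It is therefore lax symmetric monoidal. Composing with it and restricting to $\mathcal N$ gives an object of
$$\mathrm{Alg}_{\mathcal N}(\mathrm{Alg}(\mathrm{Mod}_R))\simeq\mathrm{Alg}(\mathrm{Alg}_{\mathcal N}(\mathrm{Mod}_R))$$
with values $B_X$ and $\mathrm{End}(M_X)$.

By (B), $B_X$ is an $\mathbb E^H_{n+1}$-algebra. By (A), there is a map of equivariant algebras $\int_{S^n}B_X\to\mathrm{End}(M_X)$. Its restriction to $B_X$ is induced by the image of an embedding $D\to S^n$, which is the stated span. ∎

By Theorem 2.6, every invariant map $R\to\Sigma^{-d}M_X$ now determines a lax framed algebra. No duality has been used so far.

### 4.2 Strictness and Poincaré duality

Take $\mathcal C=\mathcal S$. Local systems define a symmetric monoidal functor $T:\mathrm{Span}(\mathcal S)\to\mathrm{Pr}_R$; see [GR] Part III or [HM] §3.3. It sends $K$ to $\mathrm{Fun}(K,\mathrm{Mod}_R)$ and a span $K\xleftarrow{p}W\xrightarrow{q}K'$ to $q_!p^*$. Composition is given by base change.

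A class $\eta\in\pi_dR[X]$ defines, for each local system $L$ on $X$, a map
$$-\cap\eta:\ C^*(X;L)\longrightarrow\Sigma^{-d}C_*(X;L),\qquad(s:R\to L)\longmapsto s_*\eta .$$
The pair $(X,\eta)$ is an *$R$-oriented Poincaré space* if this map is an equivalence for all $L$. Closed $R$-oriented $d$-manifolds are examples.

*Proof of Theorem 2.* Let $Y=\mathrm{Map}(S^{n-1},X)$, and let $\delta:X\to Y$ be the inclusion of the constant maps. Then $L_X=\delta_!R$ and $M_X=R[\mathrm{Map}(S^n,X)]$. The constant maps $X\to\mathrm{Map}(S^n,X)$ are $G$-invariant, so $\eta$ gives an invariant element of $\Sigma^{-d}M_X$. Proposition 4.1 and Theorem 2.6 provide the lax framed algebra. It remains to compute its cap product.

Put $L=\delta^*\delta_!R$. By adjunction, $B_X\simeq C^*(X;L)$. Under this equivalence an endomorphism $\phi$ corresponds to $\delta^*\phi\circ u$, where $u:R\to L$ is the unit.

The two hemispheres give an equivalence $\mathrm{Map}(S^n,X)\simeq X\times_YX$, under which the constant maps become the diagonal. By base change, $L$ is the local system $x\mapsto R[\Omega^n_xX]$ and $M_X\simeq C_*(X;L)$. The diagonal induces $u_*:R[X]\to C_*(X;L)$.

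By Proposition 4.1, $\phi$ acts on $M_X$ as $(\delta^*\phi)_*$. So the cap product of the sphere datum is
$$\phi\longmapsto(\delta^*\phi)_*u_*\eta=(\delta^*\phi\circ u)\cap\eta .$$
This is the map $-\cap\eta$ for the local system $L$, and Theorem 1 finishes the proof. ∎

**Remark 4.2.** The binary product is composition in $\mathrm{End}(\delta_!R)$. This is convolution along $X\times_YX\times_YX\simeq\mathrm{Map}(S^n\vee S^n,X)$: one intersects the base points of two families of spheres and then applies the pinch map. It is the sphere product described in [CV]. We do not compare the higher operations with those of [Ba] or [Bi].

### 4.3 Strictness and the Calabi–Yau condition

Let $A$ be an $\mathbb E_n^{\rm fr}$-algebra in $\mathcal V$, and put $U=\int_{S^{n-1}\times\mathbb R}A$. The two hemispheres make $A$ a right and a left $U$-module. Excision ([AF] 3.18) gives an equivalence, natural in $A$,
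$$\int_{S^n}A\simeq A\otimes_UA .$$
Fix an object $\ell\in\mathcal V^{BG}$. The usual choice is $\ell=\Sigma^{-d}R$ in $\mathrm{Mod}_R$, with the trivial action.

**Definition 4.3.** A *left Calabi–Yau structure* on $A$ is an equivariant map $\eta:\mathbb 1\to\ell\otimes\int_{S^n}A$ such that, for every left $U$-module $N$, the map
$$\mathrm{Hom}_U(A,N)\to\ell\otimes A\otimes_UN,\qquad\phi\mapsto(\mathrm{id}\otimes\phi)\eta,$$
is an equivalence.

A *right Calabi–Yau structure* is an equivariant map $\mathrm{tr}:\int_{S^n}A\to\ell$ such that the pairing $A\otimes A\to A\otimes_UA\to\ell$ induces an equivalence $A\to\mathrm{Hom}(A,\ell)$.

For the usual $\ell$, the left condition says that $A$ is perfect over $U$ and that $\eta$ identifies its $U$-linear dual with $\Sigma^{-d}A$. For $n=1$ these are the familiar smooth and proper Calabi–Yau conditions, with no properness assumed in the second.

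The *centre* $Z(A)$ is the terminal object among associative algebras in $\mathbb E_n$-algebras equipped with a left action on $A$. It exists by [HA] 5.3.1.15. Regard the action $\alpha:Z(A)\otimes A\to A$ as a map of $U$-modules, using the unit of $Z(A)$. It then exhibits $Z(A)$ as $\mathrm{Hom}_U(A,A)$ ([HA] 5.3.1.8 and 5.3.1.30, [Fr] 3.16).

**Theorem 4.4.** *If $A$ has a left or a right Calabi–Yau structure, then the $\mathbb E_{n+1}$-algebra $Z(A)$ extends to an $\mathbb E_{n+1}^{\rm fr}$-algebra. In the left case, its underlying object with $G$-action is $\ell\otimes\int_{S^n}A$ and its unit is $\eta$.*

*Proof.* By Lemma 4.5 below, $Z=Z(A)$ is an $\mathbb E^H_{n+1}$-algebra and $\int_{S^n}A$ is an equivariant left $\int_{S^n}Z$-module.

In the left case, $(Z,\ell\otimes\int_{S^n}A,\eta)$ is a sphere datum. By Lemma 4.6 below, its cap product is the map of Definition 4.3 for $N=A$. This is an equivalence, so Theorem 1 applies.

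In the right case, let $Z^{\rm rev}$ be $Z$ with its associative product reversed. Then $(Z^{\rm rev},\mathrm{Hom}(\int_{S^n}A,\ell),\mathrm{tr})$ is a sphere datum. By Lemma 4.6, its cap product is the composite
$$\mathrm{Hom}_U(A,A)\longrightarrow\mathrm{Hom}_U\big(A,\mathrm{Hom}(A,\ell)\big)\simeq\mathrm{Hom}(A\otimes_UA,\ell),$$
where the first map is induced by the pairing. This is an equivalence, so $Z^{\rm rev}$ extends to an $\mathbb E^{\rm fr}_{n+1}$-algebra.

Conjugation by the reflection $(x,t)\mapsto(x,-t)$ is an automorphism of $\mathbb E_{n+1}^{\rm fr}$. It preserves $Q_a$ and exchanges $Z$ with $Z^{\rm rev}$. Hence $Z$ extends as well. ∎

This is Theorem 3. Two lemmas remain to be proved.

**Lemma 4.5.** *The centre $Z(A)$ and its action on $A$ lift to $\mathbb E_n^{\rm fr}$-algebras. Consequently $\int_{S^n}A$ is a left $\int_{S^n}Z(A)$-module in $\mathcal V^{BG}$.*

*Proof.* The operad $\mathbb E_n^{\rm fr}$ is assembled from a family of copies of $\mathbb E_n$ over $BH$. So $\mathrm{Alg}_{\mathbb E_n^{\rm fr}}(\mathcal V)$ is a limit over $BH$ of copies of the symmetric monoidal $\infty$-category $\mathrm{Alg}_{\mathbb E_n}(\mathcal V)$ ([HA] 2.3.3.4, 5.4.2.10).

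The category of associative algebras acting on $A$ is then the limit over $BH$ of the corresponding categories for the underlying $\mathbb E_n$-algebras. Each of these has a terminal object, and the transition functors are equivalences. The terminal objects therefore form an object of the limit. The second assertion follows from (A). ∎

**Lemma 4.6.** *Let $Z=Z(A)$, and let $\iota:Z\to\int_{S^n}Z$ be induced by the hemisphere giving the second factor of $A\otimes_UA$. Then the action of $Z$ on $\int_{S^n}A$ through $\iota$ is*
$$\mathrm{id}\otimes_U\alpha:A\otimes_U(Z\otimes A)\to A\otimes_UA.$$

*Proof.* Put $A'=Z\otimes A$ and $U'=\int_{S^{n-1}\times\mathbb R}A'$. The unit of $Z$ gives a map of $\mathbb E_n^{\rm fr}$-algebras $A\to A'$ whose composite with $\alpha$ is the identity. By naturality of excision we obtain maps
$$A\otimes_UA'\longrightarrow A'\otimes_{U'}A'\longrightarrow A\otimes_UA,$$
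whose composite is $\mathrm{id}\otimes_U\alpha$.

The first term is $Z\otimes\int_{S^n}A$ and the middle term is $\int_{S^n}Z\otimes\int_{S^n}A$. Under these identifications the first map is $\iota\otimes\mathrm{id}$. The second map is $\int_{S^n}\alpha$, which is the module structure. ∎

**Example 4.7.** Let $A$ be a commutative $R$-algebra with a map $A\to\Sigma^{-d}R$ whose associated pairing is nondegenerate. Then $\int_{S^n}A$ is the tensor $S^n\otimes A$ in commutative algebras ([AF] 5.1). Collapsing the sphere gives an invariant map $\int_{S^n}A\to A$, which restricts to multiplication on $A\otimes A$. Its composite with $A\to\Sigma^{-d}R$ is therefore a right Calabi–Yau structure, for every $n$.

Taking $A=C^*(X;R)$, for a closed $R$-oriented manifold $X$, gives the framed refinement of the $\mathbb E_{n+1}$-algebra $Z(C^*(X;R))$. This is the algebra used to model brane topology in [GTZ].
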